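\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\case}[1]{\medbreak\noindent{\it #1}\par\nobreak\smallskip}

\title{Characteristic gluing for linear wave equations:\\
Conserved charges of all orders on general null hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic gluing problem is solved at every finite order for linear
wave equations, with any number of components, along a smooth null
hypersurface in a space-time of dimension at least three. No symmetry or field
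equation is imposed on the metric. For compact sections, the obstructions are
shown to be exactly a finite set of conserved charges. For non-compact
sections, a case left open by Aretakis, it is shown that there are no
obstructions. On every null hypersurface, data are constructed which can be
glued to each finite order but not to infinite order. Classification results
are obtained for the Kerr horizon. In particular, the subextremal spins for
which the horizon carries a conserved charge are found to form a countable
dense set.
\end{abstract}

\section{Introduction}

Conserved charges on null hypersurfaces play several roles in the analysis of
wave equations. They include the Newman--Penrose constants at null infinity
\cite{NP} and the Aretakis constants behind the instability of extremal
horizons \cite{A15,LR}, and they restrict which solutions can be joined to one
another. It is therefore a basic problem to decide when data given on two
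sections of a null hypersurface can be connected by a solution along the
hypersurface. This is the characteristic gluing problem.

The problem was posed by Aretakis \cite{A17} for the scalar wave equation in
four dimensions. For sections diffeomorphic to a sphere, he proved that one
transversal derivative can be glued exactly when finitely many charges agree.
Three questions remained. First, higher transversal derivatives were treated
only in spherical symmetry. It is remarked in Ref.~\cite{A17} that the general
case can be addressed by combining the methods given there, but this is not
carried out. Second, the argument depends on the compactness of the sections,
and the non-compact case is stated there as an open problem. Third, the
problem is originally formulated for smooth solutions, so that all transversal
derivatives must be matched at once, and this version is left aside.

The first-order charges have since been rederived from the adjoint equation by
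Politou \cite{Po} and extended to fields with spin by Schneider \cite{Sc}. For
the Einstein equations, characteristic gluing was developed by Aretakis,
Czimek and Rodnianski near Minkowski space \cite{ACR}, and at any finite order
by Chru\'sciel, Cong and Gray near Birmingham--Kottler metrics \cite{CC,CCG}.
It has been applied to the third law of black hole mechanics \cite{KU,Cz}.
These constructions concern particular backgrounds or end states. On a general
null hypersurface the angular operators vary along the generators and do not
commute, so no decomposition into modes is available.

In this paper we answer the three questions for all linear wave systems.
Gluing of order $k$ is treated in the following steps:

(1) Describe the charges by multipliers, which satisfy a linear determining
system on the hypersurface.

(2) Place $k$ successive pulses along the generators. Their effect on the
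final section is an elliptic differential operator, because its symbol has the
determinant of a Vandermonde matrix, averaged with a positive weight.

(3) Prove that solutions of the determining system have the unique
continuation property across the generators.

Step (1) is the standard multiplier method for conservation laws \cite{Ol,AB}.
Finitely many profiles along the generators are also used in
Refs.~\cite{CC,KU}; the point of step (2) is that ellipticity holds on every
background. These two steps suffice for compact sections. For non-compact
sections we follow the scheme of Malgrange's existence theorem \cite{Ma}, and
here step (3) is the main difficulty. It does not follow from step (2), since
elliptic operators of higher order with smooth coefficients can have compactly
supported null solutions \cite{Pl}.

In Sec.~\ref{setup} we derive the determining system. Compact and non-compact
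sections are treated in Secs.~\ref{compact} and~\ref{noncompact}. In
Sec.~\ref{infinite} we show that, for smooth gluing, the charges are never the
only obstruction. In Sec.~\ref{kerr} we apply the results to Kerr horizons.

\section{Gluing and classification of charges}

We first put the wave equation in a form which is the same for all null
hypersurfaces. In each of the later subsections the results are stated and
discussed before they are proved.

\subsection{Transport equations and multipliers}\label{setup}

Consider a linear wave equation
\begin{equation}\label{wave}
P\psi=0,\qquad P=\Box_g+\text{terms of order at most one},
\end{equation}
on a smooth Lorentzian manifold of dimension $d+2\ge3$ and signature
$(-,+,\dots,+)$. The field $\psi$ takes values in $\R^N$, and the lower order
coefficients are arbitrary smooth matrices. Let $\HH\simeq[0,1]\times S$ be a
portion of a smooth embedded null hypersurface, where $S$ is a connected
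$d$-manifold without boundary and the curves $v\mapsto(v,x)$ are the null
generators. We write $S_v=\{v\}\times S$.

Let $Y$ be the null vector field along $\HH$ which is orthogonal to each $S_v$
and satisfies $g(Y,\p_v)=1$. The map $(r,v,x)\mapsto\exp_{(v,x)}(rY)$ defines
Gaussian null coordinates. In these coordinates $g^{vr}=1$ and
$g^{vv}=g^{va}=0$ everywhere, while $g^{rr}=g^{ra}=0$ on $\HH$. Hence
\[
P=2\p_v\p_r+2B\p_v+g^{rr}\p_r^2+(2g^{ra}\p_a+C)\p_r+Q ,
\]
where $B,C$ are matrices and $Q=g^{ab}\p_a\p_b+\cdots$ involves only $x$
derivatives. Define an invertible matrix $G$ by $G=1$ on $S_0$,
$2\p_vG+CG=0$ on $\HH$, and $\p_rG+BG=0$ near $\HH$. Then $G^{-1}PG$ has the
same form as $P$, with $B=0$ everywhere and $C=0$ on $\HH$. On $\HH$ we put
\[
\theta=\exp\Big(\frac12\int_0^v\p_rg^{rr}\,dv\Big),\qquad
\psi_j=\theta^{j-1}\p_r^j(G^{-1}\psi),\quad j\ge0 .
\]
The Leibniz rule now shows that the transversal derivatives of
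Eq.~\eqref{wave} on $\HH$ are the transport equations $E_j=0$, $j\ge1$, where
\begin{equation}\label{transport}
E_j=\tfrac12\theta^{j-1}\p_r^{j-1}(G^{-1}P\psi)
=\p_v\psi_j-\sum_{i=0}^{j-1}L_{ji}\psi_i .
\end{equation}
Each $L_{ji}=L_{ji}(v)$ is a differential operator on $S$ of order at most
two, with coefficients smooth on $\HH$. All the operators $L_{j,j-1}$ have the
same scalar, positive definite principal symbol
\begin{equation}\label{symbol}
q_v(x,\xi)=\tfrac12\theta g^{ab}\xi_a\xi_b .
\end{equation}

By \emph{data} on a section we mean smooth values there for $\p_v^m\psi_0$,
$m\ge0$, and for $\psi_j$, $j\ge1$. These encode the Taylor series of
characteristic initial values on the two null hypersurfaces through the
section, and by Borel's lemma they are arbitrary. Data on $S_0$ and $S_1$ are
said to be \emph{glued to order $k$}, for $1\le k\le\infty$, by a smooth
solution $(\psi_j)_{j\le k}$ of the first $k$ transport equations on $\HH$
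which takes the given values of all $\p_v^m\psi_0$, and of $\psi_j$ for
$j\le k$, on both sections. For $k=1$ this is the definition in
Ref.~\cite{A17}. A smooth solution of Eq.~\eqref{wave} near $\HH$ glues its
own data to order $\infty$.

Let $k$ be finite. Fix a smooth positive density on $S$, and use it to define
adjoints and the pairing $\langle\cdot,\cdot\rangle$. A smooth tuple
$\Lambda=(\Lambda_1,\dots,\Lambda_k)$ on $\HH$ is a \emph{multiplier} of order
at most $k$ if $\sum_j\Lambda_j\cdot E_j$ is a divergence for arbitrary
$\psi_0,\dots,\psi_k$. Integration by parts gives the determining system
\begin{align}
&\p_v\Lambda_i+\sum_{j=i+1}^kL_{ji}^*\Lambda_j=0,\qquad i=1,\dots,k,
\label{detA}\\
&\BB\Lambda:=\sum_{j=1}^kL_{j0}^*\Lambda_j=0 .\label{detB}
\end{align}
If $\Lambda$ satisfies only \eqref{detA}, if $E_1=\dots=E_k=0$, and if either
$\Lambda$ or $(\psi_j)$ has compact support, then
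\begin{equation}\label{balance}
\frac{d}{dv}\sum_{j=1}^k\langle\Lambda_j,\psi_j\rangle
=\langle\BB\Lambda,\psi_0\rangle .
\end{equation}
We denote by $\WW_k$ the space of compactly supported multipliers of order at
most $k$. Each $\Lambda\in\WW_k$ yields a conserved \emph{charge}
$\sum_j\langle\Lambda_j,\psi_j\rangle$.

Multipliers can also be described without special coordinates. As $\Lambda$
ranges over all smooth tuples, the functional
$h\mapsto\sum_j\int_\HH\Lambda_j\cdot\frac12\theta^{j-1}\p_r^{j-1}(G^{-1}h)$
ranges over all distributions
\begin{equation}\label{layer}
w=\sum_{j=0}^{k-1}c_j(v,x)\,\delta^{(j)}(r)
\end{equation}
with coefficients smooth on $\HH$. The determining system says precisely that
$P^*w=0$ for $0<v<1$.

We now express gluing as a linear equation. Let $X$ be the Fr\'echet space of
smooth fields on $\HH$ vanishing to infinite order on $S_0$ and $S_1$. For
$f\in X$, solve the transport equations with $\psi_0=f$ and zero data on
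$S_0$, and put
\[
T_kf=(\psi_1,\dots,\psi_k)|_{S_1}.
\]
Given data on both sections, choose any $\psi_0$ with the required $v$
derivatives at both ends, and integrate the transport equations from $S_0$.
Let $y=(y_1,\dots,y_k)$ be the prescribed values on $S_1$ minus the values so
obtained. Then the data can be glued to order $k$ iff $y\in T_kX$. By
\eqref{balance}, they have the same charge for $\Lambda\in\WW_k$ iff
$\langle\Lambda|_{S_1},y\rangle=0$.

Finally, let $\Lambda^\alpha$ be the solution of \eqref{detA} with value
$\alpha=(\alpha_1,\dots,\alpha_k)$ on $S_1$. Since \eqref{detA} is triangular,
it is solved by successive integrations in $v$. Thus the value of a solution
on any section is obtained from its value on any other section by a
differential operator on $S$. For smooth $\alpha$, Eq.~\eqref{balance} gives
\begin{equation}\label{duality}
\langle\alpha,T_kf\rangle=\int_0^1\langle\BB\Lambda^\alpha,f\rangle\,dv
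\end{equation}
whenever $\alpha$ or $f$ has compact support.

\subsection{Compact sections}\label{compact}

Consider first a compact manifold $S$, and let $k$ be finite. The first
theorem identifies the obstructions, and the second shows that they are
exceptional.

\begin{theorem}\label{A1}
The space $\WW_k$ is finite-dimensional. Data on $S_0$ and $S_1$ can be glued
to order $k$ iff they have the same charge for every $\Lambda\in\WW_k$.
\end{theorem}

In particular, two sets of data on $S_0$ with equal charges can be glued to
the same data on $S_1$. Hence any quantity, linear or not, which is conserved
by the first $k$ transport equations is a function of the charges.

\begin{theorem}\label{A2}
The real numbers $\mu$ for which $P-\mu$ has a nonzero multiplier of order at
most $k$ form a closed discrete set which is bounded above.
\end{theorem}

\begin{corollary}\label{A3}
Every $C^\infty$ neighbourhood of $g$ contains a conformally related metric
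$\tilde g$ for which arbitrary data for $\Box_{\tilde g}\psi=0$ can be glued
to order $k$ along $\HH$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{A1}]
Compactness of $S$ is used only in the last paragraph. Choose nonzero,
nonnegative functions $\chi_1,\dots,\chi_k\in C_c^\infty(0,1)$ supported in
disjoint intervals, arranged in increasing order. For fields
$\phi=(\phi_1,\dots,\phi_k)$ on $S$ define
\[
A\phi=T_k\Big(\sum_{m=1}^k\chi_m(v)\phi_m(x)\Big),\qquad
(A\phi)_j=\sum_{m=1}^kA_{jm}\phi_m .
\]
Integrating \eqref{transport}, we find that $A_{jm}$ is the sum, over all
chains $0=i_0<i_1<\dots<i_p=j$, of the differential operators
\[
\int_{0<v_1<\dots<v_p<1}\chi_m(v_1)\,
L_{i_pi_{p-1}}(v_p)\cdots L_{i_1i_0}(v_1)\,dv_1\cdots dv_p .
\]
Thus $A_{jm}$ has order at most $2j$, and only the chain with $p=j$
contributes at that order. Fix $(x,\xi)$ with $\xi\ne0$, and put
$t(v)=\int_v^1q_{v'}(x,\xi)\,dv'$. The symbol of order $2j$ of $A_{jm}$ is the
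scalar
\[
\int_0^1\chi_m(v)\,q_v\,\frac{t(v)^{j-1}}{(j-1)!}\,dv .
\]
By linearity in each column, the determinant of this $k\times k$ matrix equals
\begin{equation}\label{vandermonde}
\prod_{j=1}^k\frac1{(j-1)!}\int_{[0,1]^k}\prod_{m=1}^k\chi_m(v_m)q_{v_m}
\prod_{l<m}\big(t(v_m)-t(v_l)\big)\,dv_1\cdots dv_k .
\end{equation}
Since $t$ is strictly decreasing, every factor $t(v_m)-t(v_l)$ is negative on
the support of the integrand. Hence the determinant is nonzero.

Therefore $A$ is elliptic in the sense of Douglis and Nirenberg, with weight
$2j$ in row $j$. We use the standard properties of such systems
\cite[Sec.~19.5]{H85}. Both $A$ and $A^*$ satisfy interior elliptic regularity
and the associated estimates. On a compact manifold,
$A:(H^s)^k\to\bigoplus_jH^{s-2j}$ is Fredholm, and its range on smooth fields
is closed and of finite codimension.

This has the following consequence for any open set $\Omega\subset S$.
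\begin{quote}
(R)\quad Suppose a distribution $\alpha$ on $\Omega$ annihilates $T_kf$ for
all $f\in X$ with compact support in $[0,1]\times\Omega$. Then $\alpha$ is
smooth, and $\Lambda^\alpha$ solves \eqref{detA} and \eqref{detB} on
$[0,1]\times\Omega$.
\end{quote}
Indeed, $A^*\alpha=0$ on $\Omega$, so $\alpha$ is smooth, and then
\eqref{duality} gives $\BB\Lambda^\alpha=0$.

Now let $S$ be compact. The space $T_kX$ contains the range of $A$, so it is
also closed and of finite codimension. By the Hahn--Banach theorem it is the
common kernel of the distributions which annihilate it. By (R) and
\eqref{duality}, these distributions are exactly the restrictions to $S_1$ of
the elements of $\WW_k$. This proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2} and Corollary \ref{A3}]
Replacing $P$ by $P-\mu$ adds $\mu\theta/2$ to each $L_{j,j-1}$ and changes
nothing else in \eqref{transport}. We obtain a family $A(\mu)$ of Fredholm
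operators, polynomial in $\mu$. For $\mu\ge0$, count $\mu$ as having order
two. The determinant of the resulting principal symbol is \eqref{vandermonde}
with $q_v+\mu\theta/2$ in place of $q_v$, and so it is nonzero for
$(\xi,\mu)\ne0$. Multiply row $j$ by $(\mu-\Delta)^{k-j}$, where $\Delta$ is
the Laplacian of a Riemannian metric on $S$. The result is elliptic with
parameter of order $2k$, and hence is invertible for large $\mu$ \cite{AV}.
The same then holds for $A(\mu)$.

The analytic Fredholm theorem \cite[Appendix C]{DZ} states that a holomorphic
family of Fredholm operators on a connected open subset of $\mathbb C$, if
invertible at one point, is invertible outside a closed discrete set. Wherever
$A(\mu)$ is invertible we have $\WW_k=0$. This proves the theorem.

For the corollary, solve the first $k$ transport equations of $\Box_g-\mu$,
with the value $1$ on $\HH$ and with vanishing transversal derivatives on
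$S_0$. Form the corresponding Taylor polynomial in $r$, and cut it off to $1$
outside a neighbourhood of $\HH$. This gives functions $\Phi_\mu$, tending to
$1$ in $C^\infty$ as $\mu\to0$, with $(\Box_g-\mu)\Phi_\mu=O(r^k)$. For
$\tilde g=\Phi_\mu^{4/d}g$ we have
\[
\Box_{\tilde g}\psi
=\Phi_\mu^{-1-4/d}\big(\Box_g-\Phi_\mu^{-1}\Box_g\Phi_\mu\big)(\Phi_\mu\psi)
=\Phi_\mu^{-1-4/d}\big(\Box_g-\mu+O(r^k)\big)(\Phi_\mu\psi).
\]
A smooth function which is $O(r^k)$ annihilates the distributions
\eqref{layer}. Hence the spaces $\WW_k$ for $\Box_{\tilde g}$ and for
$\Box_g-\mu$ are isomorphic. They vanish for all small $\mu\ne0$, and
Theorem~\ref{A1} applies.
\end{proof}

\subsection{Non-compact sections}\label{noncompact}

Consider next a non-compact manifold $S$. Examples are null hyperplanes and
planar horizons. We assume no completeness of the metric, and no bounds at
infinity on the coefficients or on the data.

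\begin{theorem}\label{B1}
If $S$ is non-compact, then arbitrary data on $S_0$ and $S_1$ can be glued to
any finite order.
\end{theorem}

Thus the obstructions in Theorem~\ref{A1} all disappear when one generator is
removed from $\HH$. No decay is asserted for the gluing field, and in general
none can be. For example, $\int\p_r\psi\,dx$ is conserved on a null hyperplane
in Minkowski space when $\psi$ decays rapidly.

Theorem~\ref{B1} rests on the following unique continuation property, which
holds for any $S$.

\begin{theorem}\label{B2}
Let $\Omega\subset S$ be open and connected, and let $\Lambda$ be a smooth
solution of \eqref{detA} and \eqref{detB} on $[0,1]\times\Omega$. If
$\Lambda|_{S_1}$ vanishes on a nonempty open subset of $\Omega$, then
$\Lambda=0$.
\end{theorem}

In particular, $\WW_k=0$ when $S$ is non-compact. In the proof we read the
determining system as $k$ second order elliptic equations, whose sources
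contain $v$ derivatives. Each use of the Carleman estimate loses a factor
$\tau^{1/2}$ in its large parameter $\tau$, and each $v$ derivative is shown
to lose at most $\tau^{1/4}$. Giving the $i$th component the weight
$\tau^{-i}$ compensates for both losses.

\begin{proof}[Proof of Theorem \ref{B2}]
Put $\alpha=\Lambda|_{S_1}$ and suppose that its support $F$ is nonempty. Then
$F$ has a boundary point in $\Omega$. Near that point we can find a closed
coordinate ball, with centre $x_1$ and radius $R$, which meets $F$ in exactly
one point $x_0$, lying on its boundary. Put
\[
\varphi=\exp\big(\lambda(R^2-|x-x_1|^2)\big),\qquad\lambda>0 .
\]
Then $\varphi(x_0)=1$, and $\varphi<1$ on $F\setminus\{x_0\}$ near $x_0$.

We use the Carleman estimate for a real second order elliptic operator
\cite[Secs.~8.3 and 8.6]{H63}. For each $v$ and each sufficiently large
$\lambda$, there are a ball $U$ about $x_0$ and a constant $C_0$ such that
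\begin{equation}\label{carleman}
\sum_{|\beta|\le2}\tau^{3-2|\beta|}\int e^{2\tau\varphi}|\p_x^\beta h|^2dx
\le C_0\int e^{2\tau\varphi}|q_v(x,\p_x)h|^2dx
\end{equation}
for all $h\in C_c^\infty(U)$ and $\tau\ge C_0$. For positive integers
$\lambda,p$, the set of $v$ for which this holds with $C_0=p$ and $U$ of
radius $1/p$ is closed. These sets cover $[0,1]$. By Baire's theorem we may
therefore fix $\lambda,U,C_0$ so that \eqref{carleman} holds for all $v$ in a
closed interval $I$ of positive length.

For smooth $h$ with compact support in $I\times U$, define
\[
\|h\|_s^2=\sum_{|\beta|\le s}\tau^{2(s-|\beta|)}
\int_I\int_Ue^{2\tau\varphi}|\p_x^\beta h|^2\,dx\,dv .
\]
From now on $\tau$ is large and $C$ denotes constants independent of $\tau$.
We have $\tau\|h\|_s\le\|h\|_{s+1}$, and $\|Lh\|_s\le C\|h\|_{s+l}$ for an
operator $L$ of order $l$ in $x$. Suppose $L$ has principal symbol $q_v$.
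Apply \eqref{carleman} to each component of $\tau^{s-|\beta|}\p_x^\beta h$,
$|\beta|\le s$, and integrate over $I$. The commutators and lower order terms
are bounded by $C\|h\|_{s+1}$, so that
$\|h\|_{s+2}\le C\tau^{1/2}(\|Lh\|_s+\|h\|_{s+1})$. The last term can be
absorbed, which gives
\begin{equation}\label{carlemans}
\|h\|_{s+2}\le C\tau^{1/2}\|Lh\|_s .
\end{equation}

Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $x_0$, and put
\[
\Gamma=\Lambda^{\chi\alpha},\qquad
\NN=\sum_{i=1}^k\tau^{-i}\|\Gamma_i\|_{2i}.
\]
Then $\Gamma$ solves \eqref{detA} exactly. It is supported over
$F\cap\operatorname{supp}\chi$, and it equals $\Lambda$ over a neighbourhood
of $x_0$. Hence $\BB\Gamma$ is supported over a compact subset of
$F\setminus\{x_0\}$, on which $\varphi\le1-2\varepsilon$ for some
$\varepsilon>0$. Consequently
\begin{equation}\label{error}
\|\BB\Gamma\|_0\le Ce^{\tau(1-2\varepsilon)} .
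\end{equation}

We first estimate the $v$ derivatives. Repeated differentiation of
\eqref{detA} shows, by induction on $m\ge1$, that
$\p_v^m\Gamma_i=\sum_{j>i}D_{mij}\Gamma_j$, where $D_{mij}$ is an operator in
$x$ of order at most $2(j-i)$. Thus for each fixed $m$,
\[
\|\p_v^m\Gamma_i\|_{2i}\le C\sum_j\|\Gamma_j\|_{2j}\le C\tau^k\NN .
\]
On the interval $I$ we have the interpolation inequality
\[
\|h'\|_{L^2}\le C\big(\eta^{-1}\|h\|_{L^2}+\eta^{m-1}\|h^{(m)}\|_{L^2}\big),
\qquad 0<\eta\le1 .
\]
Since $\varphi$ does not depend on $v$, this carries over to the norms
$\|\cdot\|_{2i}$. Taking $\eta=\tau^{-1/4}$ and $m=4k+1$, we obtain
\begin{equation}\label{vder}
\|\p_v\Gamma_i\|_{2i}\le C\big(\tau^{1/4}\|\Gamma_i\|_{2i}+\NN\big)
\le C\tau^{i+1/4}\NN .
\end{equation}

Next we write the definition of $\BB\Gamma$, together with \eqref{detA} for
$i<k$, as
\[
L_{i+1,i}^*\Gamma_{i+1}=h_i-\sum_{j\ge i+2}L_{ji}^*\Gamma_j,
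\qquad i=0,\dots,k-1,
\]
where $h_0=\BB\Gamma$ and $h_i=-\p_v\Gamma_i$ for $i\ge1$. For $j\ge i+2$ we
have
\[
\|L_{ji}^*\Gamma_j\|_{2i}\le C\|\Gamma_j\|_{2i+2}
\le C\tau^{-2(j-i-1)}\|\Gamma_j\|_{2j}
\le C\tau^{2i+2-j}\NN\le C\tau^i\NN .
\]
The operator $L_{i+1,i}^*$ has principal symbol $q_v$. Therefore
\eqref{carlemans} and \eqref{vder} yield
\[
\|\Gamma_{i+1}\|_{2i+2}
\le C\tau^{1/2}\big(\tau^{i+1/4}\NN+\|\BB\Gamma\|_0\big).
\]
Multiplying by $\tau^{-i-1}$ and summing over $i$, we find
\[
\NN\le C\tau^{-1/4}\NN+C\|\BB\Gamma\|_0 .
\]
For large $\tau$, this and \eqref{error} give
$\sum_i\|\Gamma_i\|_0\le\NN\le Ce^{\tau(1-2\varepsilon)}$. Letting
$\tau\to\infty$, we conclude that $\Gamma=0$ on
$I\times\{\varphi>1-\varepsilon\}$.

The value of $\Gamma$ on $S_1$ is obtained from its value on any other section
by a differential operator. Hence $\alpha$ vanishes near $x_0$, contrary to
$x_0\in F$. Thus $\alpha=0$, and so $\Lambda=0$.
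\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
We must show that $T_k$ maps $X$ onto the space of all smooth $k$-tuples on
$S$. A continuous linear map of Fr\'echet spaces is surjective if its
transpose has the property that preimages of equicontinuous sets are
equicontinuous \cite[26.1]{MV}. Accordingly, let $\mathcal A$ be a set of
compactly supported distributions on $S$ such that
\begin{equation}\label{equi}
|\langle\alpha,T_kf\rangle|\le C\|f\|_{C^m([0,1]\times K)},
\qquad\alpha\in\mathcal A,\ f\in X,
\end{equation}
for some $C$, $m$ and some nonempty compact $K\subset S$. It suffices to show
that the elements of $\mathcal A$ are supported in a fixed compact set and are
bounded in a Sobolev norm.

Let $\hat K$ be the union of $K$ with the relatively compact components of
$S\setminus K$. Since $S$ is a connected manifold, $\hat K$ is compact. Let
$\Omega$ be any other component, and let $\alpha\in\mathcal A$. By
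\eqref{equi} and (R), $\alpha$ is smooth on $\Omega$ and $\Lambda^\alpha$
solves the determining system over $\Omega$. The set $\Omega$ is not contained
in the compact support of $\alpha$, so Theorem~\ref{B2} gives $\alpha=0$ on
$\Omega$. Hence $\operatorname{supp}\alpha\subset\hat K$.

Fix $s>m+d/2$. By \eqref{equi}, the distributions $A^*\alpha$ are bounded in
$H^{-s}$. Put
\[
\|\alpha\|=\sum_j\|\alpha_j\|_{H^{2j-s}},\qquad
\|\alpha\|'=\sum_j\|\alpha_j\|_{H^{2j-s-1}} .
\]
By ellipticity these norms are finite, and
\begin{equation}\label{elliptic}
\|\alpha\|\le C\big(\|A^*\alpha\|_{H^{-s}}+\|\alpha\|'\big).
\end{equation}
Suppose that $\|\alpha^{(p)}\|\to\infty$ for a sequence in $\mathcal A$. By
Rellich's theorem, a subsequence of $\alpha^{(p)}/\|\alpha^{(p)}\|$ converges
in the norm $\|\cdot\|'$ to a distribution $\alpha$ supported in $\hat K$. By
\eqref{elliptic} the limit is nonzero, and by \eqref{equi} it annihilates
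$T_kX$. Then (R) shows that $\Lambda^\alpha$ is a nonzero compactly supported
multiplier. This contradicts Theorem~\ref{B2}, and so $\mathcal A$ is bounded.
\end{proof}

\subsection{Gluing to infinite order}\label{infinite}

Consider now the matching of all transversal derivatives at once, with $S$
either compact or non-compact. Theorems~\ref{A1} and~\ref{B1} never extend to
this case.

\begin{theorem}\label{C1}
For every $P$ and every $\HH$, there are data on $S_1$ which can be glued to
the zero data on $S_0$ to every finite order, but not to infinite order.
\end{theorem}

All charges of these data vanish, yet no smooth solution of Eq.~\eqref{wave}
connects them to zero. The additional obstruction is quantitative, of the kind
that occurs in Eidelheit's theory of infinite linear systems \cite{Ei}: a
single bounded field $\psi_0$ cannot produce transversal derivatives which
grow arbitrarily fast with their order.

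\begin{proof}[Proof of Theorem \ref{C1}]
For each $k$ we choose $f_k\in X$ such that
\[
T_kf_k=(0,\dots,0,b_k),\qquad b_k\ne0 .
\]
If $S$ is compact this is possible because $T_kX$ has finite codimension. If
$S$ is non-compact it is possible by Theorem~\ref{B1}, and we take all the
$b_k$ equal. In either case there are smooth fields $\Theta_k$, supported in
one compact set $K$, with $\langle\Theta_k,b_k\rangle=1$. Applying
\eqref{duality} with $\alpha=(0,\dots,0,\Theta_k)$, we obtain constants
$M_k>0$ such that
\begin{equation}\label{moment}
|\langle\Theta_k,(T_kf)_k\rangle|\le M_k\sup_{[0,1]\times K}|f|,
\qquad f\in X .
\end{equation}

For real constants $c_1,c_2,\dots$ put
$y_k=\big(T_k(c_1f_1+\dots+c_kf_k)\big)_k$. Since $T_jf_k=0$ for $j<k$, we
have
\[
(y_1,\dots,y_k)=T_k(c_1f_1+\dots+c_kf_k).
\]
Thus the data $\p_v^m\psi_0=0$, $\psi_j=y_j$ on $S_1$ can be glued to zero to
each finite order. The number $\langle\Theta_k,y_k\rangle$ equals $c_k$ plus a
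function of $c_1,\dots,c_{k-1}$. We can therefore choose the constants
successively so that $\langle\Theta_k,y_k\rangle=kM_k$. By \eqref{moment}, any
gluing of order $k$ then satisfies $\sup_{[0,1]\times K}|\psi_0|\ge k$. No
continuous $\psi_0$ does so for all $k$.
\end{proof}

\subsection{Kerr horizons}\label{kerr}

Consider the scalar equation $\Box_g\psi=0$ on a Kerr space-time of mass $M$.
In this subsection $(v,r,\vartheta,\varphi)$ are ingoing Kerr coordinates, and
units are chosen so that the event horizon is $r=1$. Then $2M=1+a^2$ with
$0\le a\le1$, and the black hole is extremal when $a=1$. We take
$\HH=\{r=1,\ 0\le v\le1\}$; the length of the interval plays no role. Put
\[
\delta=1-a^2,\qquad\kappa=\frac{\delta}{2(1+a^2)},\qquad
V=\p_v+\frac{a}{1+a^2}\p_\varphi ,
\]
so that $V$ generates the horizon and $\kappa$ is the surface gravity. With
$z=r-1$, the wave operator is given by
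\[
(r^2+a^2\cos^2\vartheta)\Box_g=\p_z\,z(z+\delta)\,\p_z+2(r^2+a^2)\p_v\p_z
+2r\p_v+2a\p_\varphi\p_z+D,
\]
where $D=\Delta_{S^2}+2a\p_v\p_\varphi+a^2\sin^2\vartheta\,\p_v^2$. If $\psi$
has Taylor series $\sum_ju_jz^j$, then the coefficient of $z^j$ in its image
under this operator is
\[
F_j=2(1+a^2)(j+1)\big(V+(j+1)\kappa\big)u_{j+1}
+\big(j(j+1)+2(2j+1)\p_v+D\big)u_j+2j\,\p_vu_{j-1}.
\]
By the description \eqref{layer}, $\WW_k$ is the space of tuples
$(w_0,\dots,w_{k-1})$ for which $\sum_jw_jF_j$ is a divergence. Using the round
measure $d\omega$ on $S^2$, we obtain the determining system
\begin{equation}\label{kerrdet}
2(1+a^2)j(j\kappa-V)w_{j-1}+\big(j(j+1)-2(2j+1)\p_v+D\big)w_j
-2(j+1)\p_vw_{j+1}=0
\end{equation}
for $j=0,\dots,k$, where $w_{-1}=w_k=w_{k+1}=0$.

Let $Z_k$ be the set of subextremal spins $a\in[0,1)$ for which $\WW_k\ne0$.
Aretakis showed that $Z_1$ is empty \cite{A17}. At higher orders the situation
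is different.

\begin{theorem}\label{D1}
Each set $Z_k$ is finite and does not contain $0$. The set $Z_2$ is nonempty,
and the union of the sets $Z_k$ is dense in $[0,1]$.
\end{theorem}

By Theorem~\ref{A1}, gluing along a subextremal Kerr horizon is therefore
unobstructed at every finite order, except for a countable dense set of spins.
The case $a=0$ lies within the spherically symmetric setting of
Ref.~\cite{A17}, and is included because the proof of finiteness needs it.

\begin{theorem}\label{D2}
For $a=1$ the space $\WW_k$ has dimension $k$. The corresponding charges are
spanned by
\begin{equation}\label{aretakis}
\int_{S_v}P_j(\cos\vartheta)\big(4(j+1)u_{j+1}+2(2j+1)u_j+2ju_{j-1}
+\sin^2\vartheta\,\p_vu_j\big)\,d\omega,\qquad0\le j<k,
\end{equation}
where $P_j$ is the Legendre polynomial.
\end{theorem}

A hierarchy of axisymmetric charges on the extremal Kerr horizon was found in
Ref.~\cite{A15}. What is added here is that there are no others, and that
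these are the only obstructions to gluing at finite order.

Determinants of horizon expansions, of the kind used below, occur in the study
of pole-skipping \cite{BDV}. Adjoint solutions supported on a horizon occur as
dual resonant states in Ref.~\cite{HX}.

\begin{proof}[Proof of Theorems \ref{D1} and \ref{D2}]
By Theorem~\ref{A1}, the complex solutions of \eqref{kerrdet} form a
finite-dimensional space, on which $\p_v$ and $\p_\varphi$ act as commuting
operators. For a nonzero solution, let $w_{n-1}$ be the last nonzero
component. Equation \eqref{kerrdet} with $j=n$ gives
\begin{equation}\label{top}
Vw_{n-1}=n\kappa\,w_{n-1}.
\end{equation}
Put $\epsilon=2\kappa$ and $\gamma=a^2\kappa^2$. Suppose that
$w_j=e^{n\kappa v}W_j$ for $j<n$, where the $W_j$ are functions on $S^2$ which
are axisymmetric if $a\ne0$. Then \eqref{kerrdet} becomes
\begin{equation}\label{separated}
J_nW=\big(-\Delta_{S^2}-n^2\gamma\sin^2\vartheta\big)W ,
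\end{equation}
where $J_n$ is the $n\times n$ tridiagonal matrix given by
\[
(J_nW)_j=-\delta j(n-j)W_{j-1}+\big(j(j+1)-\epsilon n(2j+1)\big)W_j
-\epsilon n(j+1)W_{j+1},\qquad 0\le j<n,
\]
with $W_{-1}=W_n=0$. We distinguish three cases.

\case{Case (i): $a=0$}
If $\WW_k\ne0$, choose an eigenvector of $\p_v$. By \eqref{top} its eigenvalue
is $n\kappa$, so it satisfies \eqref{separated} with $\gamma=0$ and
$\delta=\epsilon=1$. Projecting on spherical harmonics, we see that $J_n$ has
an eigenvalue $\ell(\ell+1)\ge0$. However, in column $j$ of $J_n$, the
diagonal entry plus the absolute values of the other entries equals
\[
j(j+1)-n(2j+1)+(j+1)(n-j-1)+nj=-(j+1).
\]
By Gershgorin's theorem every eigenvalue of $J_n$ has negative real part.
Hence $\WW_k=0$.

\case{Case (ii): $0<a<1$}
We first prove finiteness. Label the generators by their intersections with
$v=0$. The coefficients of the operators $L_{ji}$ are then jointly
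real-analytic in $a$ and the point of $\HH$, for $a$ in a neighbourhood of
$[0,1]$. By case (i), $T_k$ is surjective at $a=0$. We can therefore choose
$f_1,\dots,f_p\in X$ so that the analytic family of Fredholm operators
\[
(H^{2k})^k\oplus\R^p\to\bigoplus_jH^{2k-2j},\qquad
(\phi,c)\mapsto A\phi+\sum_ic_iT_kf_i ,
\]
is surjective at $a=0$. Compose the family with a fixed right inverse of its
value at $a=0$. The analytic Fredholm theorem shows that it is surjective for
all but finitely many $a\in[0,1]$. For those $a$ we have $\WW_k=0$, and so
$Z_k$ is finite.

We next construct multipliers. Let $\lambda_0\le\lambda_1\le\cdots$ be the
eigenvalues of the operator on the right side of \eqref{separated}, acting on
axisymmetric functions. The matrix $J_n$ is diagonally similar to the
symmetric tridiagonal matrix which has the same diagonal and has the entry
$j\sqrt{\delta\epsilon n(n-j)}$ in position $(j-1,j)$. Let $\sigma_n$ be its
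largest eigenvalue. Both $\sigma_n$ and $\lambda_\ell$ are continuous for
$a\in[0,1]$. If $\sigma_n=\lambda_\ell$, then the product of an eigenvector
and an eigenfunction solves \eqref{separated}, so that $a\in Z_n$.

For $n=2$ we have $\sigma_2<0$ at $a=0$ and $\sigma_2=2$ at $a=1$, while
$\lambda_0=0$ at both points. Hence $Z_2$ is nonempty.

To prove density we use the parameter $b=1/(1+a^2)\in(\frac12,1)$, in terms of
which
\[
\epsilon=2b-1,\qquad\delta=\frac\epsilon b,\qquad
\gamma=\frac{\epsilon^2(1-b)}{4b}.
\]
For $t\in[0,1]$ define
\[
\zeta=\sqrt{\frac{1-t}b},\qquad f(t,b)=t^2+2\epsilon t(\zeta-1),\qquad
\sigma(b)=\max_tf(t,b)\ge0 .
\]
With $t=j/n$, the symmetric matrix above has diagonal entries
$n^2(t^2-2\epsilon t)+O(n)$ and off-diagonal entries $n^2\epsilon t\zeta$. It
follows that
\begin{equation}\label{limit}
\sigma_n(b)=n^2\sigma(b)+o(n^2).
\end{equation}
Indeed, Gershgorin's theorem gives the upper bound. The lower bound is the
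Rayleigh quotient of a vector which equals $1$ on $\lfloor\sqrt n\rfloor$
consecutive indices near $nt$, with $t$ a maximum point, and vanishes
elsewhere.

For $t\le1-b$ we have $\zeta\ge1$, and so
\[
\p_tf=2t+2\epsilon(\zeta-1)-\frac{\epsilon t}{b\zeta}
\ge\frac tb+2\epsilon(\zeta-1)>0 .
\]
Thus every maximum point has $t>1-b$ and $\zeta<1$. Since $\epsilon/b<4$, at
such a point
\[
\p_bf=t\Big(\zeta\Big(4-\frac\epsilon b\Big)-4\Big)<-\frac{\epsilon t}b
<-\frac{\epsilon(1-b)}b,
\qquad\text{while}\qquad
\frac{d\gamma}{db}=\frac{\epsilon(1-b)}b-\frac{\epsilon^2}{4b^2}.
\]
Hence both $f$ and $f+\gamma$ have negative $b$ derivative there. Fix any
$b_2\in(\frac12,1)$. For every $b_1<b_2$ sufficiently close to $b_2$, it
follows that
\[
2\eta:=\sigma(b_1)-\sigma(b_2)-\max\{0,\gamma(b_2)-\gamma(b_1)\}>0 .
\]

Define $\nu>0$ by $\nu^2=\gamma(b_2)+\sigma(b_2)+\eta$. Consider the
axisymmetric function
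\[
h=\chi\big(\sqrt n(\vartheta-\pi/2)\big)e^{in\nu\vartheta},
\]
where $\chi\in C_c^\infty(\R)$ is fixed and nonzero. Direct differentiation
gives
\[
\big\|\big(-\Delta_{S^2}-n^2\gamma(b_2)\sin^2\vartheta
-n^2(\sigma(b_2)+\eta)\big)h\big\|_{L^2}\le Cn^{3/2}\|h\|_{L^2}.
\]
By self-adjointness there is an index $\ell=\ell(n)$ with
$\lambda_\ell(b_2)=n^2(\sigma(b_2)+\eta)+O(n^{3/2})$. By the min-max
principle,
\[
\lambda_\ell(b_1)\le\lambda_\ell(b_2)+n^2\max\{0,\gamma(b_2)-\gamma(b_1)\}.
\]
Together with \eqref{limit}, this shows that $\sigma_n-\lambda_\ell$ equals
$-\eta n^2+o(n^2)$ at $b_2$ and is at least $\eta n^2+o(n^2)$ at $b_1$. For
large $n$ it therefore vanishes somewhere in $(b_1,b_2)$. This proves density,
and Theorem~\ref{D1} follows.

\case{Case (iii): $a=1$}
Here $\kappa=0$ and $V=\p_v+\frac12\p_\varphi$. Consider a joint eigenvector
of $\p_v$ and $\p_\varphi$, on which $\p_\varphi$ acts as $im$ with $m$ an
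integer. By \eqref{top}, $\p_v$ acts as $-im/2$ and $V$ acts as zero. Equation
\eqref{kerrdet} with $j=n-1$ becomes
\[
\Big(n(n-1)+im(2n-1)+\Delta_{S^2}+m^2-\tfrac14m^2\sin^2\vartheta\Big)w_{n-1}=0 .
\]
Pairing with $\bar w_{n-1}$ and taking the imaginary part gives $m=0$. Hence
$\p_v$ and $\p_\varphi$ are both nilpotent on $\WW_k$. Every multiplier is
thus axisymmetric and polynomial in $v$, and \eqref{kerrdet} reduces to
\begin{equation}\label{extremal}
\big(j(j+1)+\Delta_{S^2}\big)w_j
=\p_v\big(4jw_{j-1}+2(2j+1)w_j+2(j+1)w_{j+1}\big)
-\sin^2\vartheta\,\p_v^2w_j .
\end{equation}

The solutions independent of $v$ are $w_j=c_jP_j(\cos\vartheta)$, with
arbitrary constants $c_0,\dots,c_{k-1}$. If there were any other solution,
differentiation in $v$ would produce one of degree exactly one. It would
satisfy $\p_vw_j=c_jP_j$ with some $c_j\ne0$. Pair \eqref{extremal} with
$P_j$. The left side gives zero, and by orthogonality the right side gives
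$2(2j+1)c_j\|P_j\|_{L^2}^2$. This is a contradiction.

Therefore $\dim\WW_k=k$. Finally, $\int_{S_v}P_jF_j\,d\omega$ is the $v$
derivative of \eqref{aretakis}. This proves Theorem~\ref{D2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M.~S. Agranovich and M.~I. Vishik, Elliptic problems with a
parameter and parabolic problems of general type, \emph{Russian Math. Surveys}
{\bf 19}:3 (1964), 53--157.

\bibitem{AB} S.~C. Anco and G.~Bluman, Direct construction method for
conservation laws of partial differential equations. Part I: Examples of
conservation law classifications, \emph{European J. Appl. Math.} {\bf 13}
(2002), 545--566.

\bibitem{A15} S.~Aretakis, Horizon instability of extremal black holes,
\emph{Adv. Theor. Math. Phys.} {\bf 19} (2015), 507--530.

\bibitem{A17} S.~Aretakis, The characteristic gluing problem and conservation
laws for the wave equation on null hypersurfaces, \emph{Ann. PDE} {\bf 3}
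(2017); arXiv:1310.1365.

\bibitem{ACR} S.~Aretakis, S.~Czimek and I.~Rodnianski, The characteristic
gluing problem for the Einstein vacuum equations. Linear and non-linear
analysis, arXiv:2107.02449.

\bibitem{BDV} M.~Blake, R.~A. Davison and D.~Vegh, Horizon constraints on
holographic Green's functions, \emph{J. High Energy Phys.} 01 (2020), 077.

\bibitem{CC} P.~T. Chru\'sciel and W.~Cong, Characteristic gluing with
$\Lambda$: 1. Linearised Einstein equations on four-dimensional spacetimes,
arXiv:2212.10052.

\bibitem{CCG} P.~T. Chru\'sciel, W.~Cong and F.~Gray, Characteristic gluing
with $\Lambda$: III. High-differentiability nonlinear gluing,
arXiv:2407.03903.

\bibitem{Cz} S.~Czimek, Characteristic gluing to extremal Kerr horizons and
the third law of black hole thermodynamics in vacuum, arXiv:2610.35836.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of
Scattering Resonances}, American Mathematical Society, 2019.

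\bibitem{Ei} M.~Eidelheit, Zur Theorie der Systeme linearer Gleichungen,
\emph{Studia Math.} {\bf 6} (1936), 139--148.

\bibitem{HX} P.~Hintz and Y.~Xie, Quasinormal modes and dual resonant states
on de Sitter space, \emph{Phys. Rev. D} {\bf 104} (2021), 064037.

\bibitem{H63} L.~H\"ormander, \emph{Linear Partial Differential Operators},
Springer, 1963.

\bibitem{H85} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{KU} C.~Kehle and R.~Unger, Gravitational collapse to extremal black
holes and the third law of black hole thermodynamics, arXiv:2211.15742.

\bibitem{LR} J.~Lucietti and H.~S. Reall, Gravitational instability of an
extreme Kerr black hole, \emph{Phys. Rev. D} {\bf 86} (2012), 104030.

\bibitem{Ma} B.~Malgrange, Existence et approximation des solutions des
\'equations aux d\'eriv\'ees partielles et des \'equations de convolution,
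\emph{Ann. Inst. Fourier} {\bf 6} (1956), 271--355.

\bibitem{MV} R.~Meise and D.~Vogt, \emph{Introduction to Functional Analysis},
Oxford University Press, 1997.

\bibitem{NP} E.~T. Newman and R.~Penrose, New conservation laws for zero
rest-mass fields in asymptotically flat space-time, \emph{Proc. Roy. Soc.
London A} {\bf 305} (1968), 175--204.

\bibitem{Ol} P.~J. Olver, \emph{Applications of Lie Groups to Differential
Equations}, Springer, 1986.

\bibitem{Pl} A.~Pli\'s, A smooth linear elliptic differential equation without
any solution in a sphere, \emph{Comm. Pure Appl. Math.} {\bf 14} (1961),
599--617.

\bibitem{Po} E.~Politou, A geometric framework for conservation laws along
null hypersurfaces, arXiv:2211.03849.

\bibitem{Sc} B.~Schneider, Newman--Penrose-like exact and approximate
conservation laws: a covariant and conformal formulation, arXiv:2507.02237.

\end{thebibliography}

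\end{document}
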